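\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title{Reaching the wall-field limit in microwave searches for low-frequency axions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signal in a microwave up-conversion search for axion dark matter is proportional to $C_{01}U_0$, the mode overlap times the drive energy. For star-shaped cavities of volume $V$ and peak wall field $B_w$, Lasenby showed that $C_{01}U_0\le\frac34VB_w^2$, while his best cylinder reaches $0.07\,VB_w^2$. We prove that $3/4$ is the exact supremum, even for exactly degenerate modes. The construction uses thin vanes that leave the drive unchanged and turn its electromagnetic dual into a second cavity mode. In the many-vane limit, a 60 litre sphere at $1.5$~GHz reaches $0.38\,VB_w^2$, about $5.5$ times the cylinder's value. We also bound the signal for cavities of arbitrary shape: at fixed peak wall fields, the energy per volume grows at most as $(\omega L)^{8/7}$ with frequency $\omega$ and size $L$. The proofs assume ideal conductors, and practical effects are estimated separately.
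\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Axion dark matter (DM) is hard to detect with a static magnetic field when its Compton wavelength is much longer than the apparatus. Up-conversion experiments avoid this penalty. One mode of a superconducting (SRF) cavity is strongly driven, and the axion moves a little of its energy into a second, nearly degenerate mode. The scheme goes back to Sikivie~\cite{sikivie}, and its advantage at low masses was established by Lasenby~\cite{lasenby,param} and by Berlin et al.~\cite{berlin}.

The drive amplitude is capped by the magnetic field $B_w$ that the walls can tolerate, about $0.2$~T for niobium. The cavity's shape then fixes the signal through a dimensionless number $\FF$, the signal per unit volume at given $B_w$. Ref.~\cite{lasenby} proved that $\FF\le3/4$ for `simple' (star-shaped) cavities, and found $\FF\simeq0.07$ for the best low-lying mode pair of a cylinder. It expected realistic simple cavities to fall well short of the bound. To reach $\FF=1/2$, the value implied by the projections of~\cite{berlin}, it suggested shapes such as a large corrugated toroid.

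Later work includes a two-mode SRF design~\cite{giaccone}, twisted resonators with nearly maximal helicity~\cite{bourhill}, and a corrugated prototype with nearly ideal overlap~\cite{li}. The prototype follows~\cite{berlin} in using quarter-wave fins to shift one polarization relative to the other, and its largest surface fields occur on those fins. Most recently, Benabou, Foster and Safdi~\cite{bfs} optimised cavity shapes numerically for cost, saving about $30\%$ over the best previous designs. We know of no earlier proof that the bound can be approached, nor of a bound for general shapes that is independent of the wall area.

In this paper, we supply both. We borrow the quarter-wave fins of~\cite{berlin,li}, but orient all of them so that the drive does not see them. We then place their edges on a surface orthogonal to the drive's magnetic field. This gives a mode pair in closed form. Applied to a sphere, it improves on the cylinder of~\cite{lasenby} by a factor of $5.5$. Applied to slightly deformed spheres, it approaches $\FF=3/4$, closing the whole gap of a factor $\simeq11$. The proofs are given in the appendices.

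\section{Up-conversion signal power}

We use natural units. As in~\cite{lasenby}, the drive is a standing wave\footnote{This matters. Two orthogonal dipole modes of a sphere, driven in quadrature, store $VB_w^2$ and so evade equation~\ref{bound}. We do not know whether such a drive can be paired with a good signal mode.} in an evacuated cavity with perfectly conducting walls. A mode has real profiles satisfying
\begin{equation}
\nabla\times E=\omega B,\qquad \nabla\times B=\omega E,
\label{maxwell}
\end{equation}
with $\hat n\times E=0$ on the walls, where $\hat n$ is the outward normal. Label the drive mode by 0 and the signal mode by 1. The absorbed power, averaged over an axion mass range $\Delta m$ containing $|\omega_1-\omega_0|$, is~\cite{lasenby}
\begin{equation}
\bar P\simeq\frac\pi4\,g^2\frac{\rho_{\rm DM}}{\Delta m}\,C_{01}U_0,
\end{equation}
where $g$ is the axion-photon coupling and
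\begin{equation}
U_0=\frac12\int B_0^2,\qquad
C_{01}=\frac{\left(\int B_0\cdot E_1\right)^2}{\int B_0^2\int E_1^2}\le1 .
\end{equation}
Our figure of merit is therefore
\begin{equation}
\FF\equiv\frac{C_{01}U_0}{VB_w^2},
\end{equation}
where $B_w$ is the largest value of $|B_0|$ on any conducting surface, including internal ones.

For piecewise smooth walls with bounded fields, Ref.~\cite{lasenby} showed that
\begin{equation}
U_0=\frac14\oint dA\,(B_0^2-E_0^2)\,x\cdot\hat n .
\label{virial}
\end{equation}
A cavity is simple if $x\cdot\hat n\ge0$ everywhere for some choice of origin. In that case $\oint dA\,x\cdot\hat n=3V$ gives
\begin{equation}
\FF\le 3/4 .
\label{bound}
\end{equation}
To come close to this, the walls with $x\cdot\hat n>0$ must see almost no electric field and an almost uniform magnetic field. There must also be a degenerate mode with $E_1\simeq B_0$. We deal with the last requirement first.

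\subsection{Vaned cavities}
\label{secvanes}

We use spherical coordinates $(r,\theta,\phi)$, with $\rho=r\sin\theta$ and $z=r\cos\theta$. Let $u(\rho,z)$ be a smooth solution of
\begin{equation}
u_{\rho\rho}-u_\rho/\rho+u_{zz}+\omega^2u=0
\label{scalar}
\end{equation}
that is $\OO(\rho^2)$ near the axis. Then
\begin{equation}
E_0=\omega u\nabla\phi,\qquad B_0=\nabla u\times\nabla\phi
\label{drive}
\end{equation}
solve equation~\ref{maxwell}. They form a TE mode of any body of revolution $\Omega_0$ with $u=0$ on its boundary.

Equation~\ref{maxwell} is unchanged by swapping $E$ and $B$, so $E_1=B_0$, $B_1=E_0$ is also a solution. On a surface of revolution,
\begin{equation}
\hat n\times B_0=-(\partial_nu)\nabla\phi .
\end{equation}
The swapped fields are therefore a TM mode, at the same frequency, of any body $\Omega_1$ with $\partial_nu=0$ on its boundary. Such regions are bounded by gradient lines of $u$, like the Neumann domains of spectral geometry~\cite{mcdonald}.

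We want one cavity that looks like $\Omega_0$ to the drive and like $\Omega_1\subset\Omega_0$ to the signal. To obtain it, we fill the shell $S$ between the two surfaces with $N$ vanes. These are conducting sheets of zero thickness in the half-planes $\phi=2\pi k/N$, running from the outer wall to $\partial\Omega_1$.

The field $E_0$ is normal to every vane, so equation~\ref{drive} remains an exact mode for all $N$, with no enhancement at the edges. In contrast, $E_1$ lies in the planes of the vanes and is excluded from narrow slots. This polarizing action of parallel plates is well known~\cite{carlson,schweizer}. Since $x\cdot\hat n=0$ on the vanes, a simple cavity stays simple.

Appendix~\ref{apvanes} proves the following statement. Let $\Omega_0$ be smooth and convex. Let $\Omega_1=\{r<r_1(\theta)\}$ lie strictly inside it, with $r_1$ Lipschitz. Suppose that $\omega$ is non-degenerate among the axisymmetric TM frequencies of $\Omega_1$. Then for all large $N$, after an adjustment of the vane depth that vanishes as $N\to\infty$, the cavity has a signal mode with $\omega_1=\omega_0$ exactly, and
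\begin{equation}
\lim_{N\to\infty}C_{01}
=\frac{\int_{\Omega_1}B_0^2}{\int_{\Omega_0}B_0^2}
=\frac{\int_{\Omega_1}E_0^2}{\int_{\Omega_0}E_0^2}.
\label{overlap}
\end{equation}
The two forms agree because each mode has equal electric and magnetic energies. Any small enough non-zero splitting can be obtained by the same adjustment.

\subsection{Cavity geometry}

\subsubsection{Spheres}

Take $u=\psi(\omega r)\sin^2\theta$, with $\psi(\xi)=\sin\xi/\xi-\cos\xi$. Let $\xi_0$ and $\xi_1$ be the $n$th positive zeros of $\psi$ and $\psi'$. Then $\Omega_0$ and $\Omega_1$ are balls of radii $R=\xi_0/\omega$ and $\xi_1/\omega$, so the vanes are about a quarter-wavelength deep. The non-degeneracy condition holds for every $n$ (appendix~\ref{apopt}).

Equation~\ref{overlap} becomes a ratio of values of
\begin{equation}
\int_0^\xi\psi^2=\frac\xi2+\frac{\sin2\xi}4-\frac{\sin^2\xi}\xi .
\end{equation}
Using $\tan\xi_0=\xi_0$ and $\tan\xi_1=\xi_1/(1-\xi_1^2)$, we find
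\begin{equation}
C_{01}=\frac{\xi_1^3(\xi_1^2-2)}{\xi_1^4-\xi_1^2+1}\cdot\frac{1+\xi_0^2}{\xi_0^3}.
\end{equation}
Up to a common normalisation, the drive fields are
\begin{align}
B_0^2&=\frac{\psi'^2}{\xi^2}\sin^2\theta+\frac{4\psi^2}{\xi^4}\cos^2\theta,\nonumber\\
E_0^2&=\frac{\psi^2}{\xi^2}\sin^2\theta .
\label{fields}
\end{align}
On the outer wall, $E_0=0$ and $|B_0|=B_{\rm eq}\sin\theta$, so equation~\ref{virial} gives $U_0=\frac12VB_{\rm eq}^2$. The vanes see a slightly larger field $B_w=\beta B_{\rm eq}$, where
\begin{equation}
\beta=\frac{\xi_0}{|\psi'(\xi_0)|}\max_{\xi_1\le\xi\le\xi_0}
\max\left(\frac{|\psi'|}{\xi},\frac{2|\psi|}{\xi^2}\right).
\end{equation}
In the many-vane limit, therefore,
\begin{equation}
\FF=\frac{C_{01}}{2\beta^2}.
\end{equation}
For $n=2$, we have $\xi_0=7.725$, $\xi_1=6.117$ and $C_{01}=0.782$. The maximum lies at $\xi\simeq7.59$ and gives $\beta=1.009$, so $\FF=0.384$. As $n\to\infty$, $\FF\to1/2$.

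\subsubsection{Optimal simple cavities}

The sphere loses a factor $\langle\sin^2\theta\rangle=2/3$ because its wall field is weak near the poles. We can recover this by choosing the field first and the walls afterwards. We superpose multipoles so that the amplitude at large $r$ is nearly independent of $\theta$, and take a nodal surface as the outer wall.

Appendix~\ref{apopt} carries this out. Let $p_K(w)$ be the degree-$K$ Taylor polynomial of $(1-w)^{-1/2}$. For each $K$, there are vaned cavities with convex, nearly spherical outer walls whose $\FF$ comes arbitrarily close to
\begin{equation}
\FF_K=\frac34\int_0^1d\mu\,(1-\mu^2)\,p_K(\mu^2)^2 .
\label{fk}
\end{equation}
The values for $K=0,1,2$ are $0.50$, $0.61$ and $0.65$. For $\mu<1$, the integrand increases to 1 as $K\to\infty$. Together with equation~\ref{bound}, this gives our main result,
\begin{equation}
\sup_{\text{simple cavities},\ \omega_1=\omega_0}\FF=\frac34 .
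\label{main}
\end{equation}
Along this sequence of cavities, $C_{01}\to1$, and the peak surface electric field is at most $(1+o(1))B_w$.

\subsubsection{General constraints}

If a cavity is not simple, equation~\ref{virial} only bounds $U_0$ in terms of $\oint dA\,|x\cdot\hat n|$. Folding the walls can make this arbitrarily large, which leaves open whether a sufficiently intricate cavity could give unlimited signal in a fixed space.

This cannot happen if both wall fields are limited. Suppose that the cavity fits in a ball of radius $L$, and that $E_0^2+B_0^2\le A_w^2$ on its walls. Appendix~\ref{apgen} shows that, whatever its shape or topology,
\begin{equation}
C_{01}U_0\le U_0\le\frac14VA_w^2\left(1+\frac{\sqrt7}2\,\omega L\right)^{8/7}.
\label{general}
\end{equation}
At the size and frequency of the $n=2$ sphere, this is $U_0\le4.0\,VA_w^2$.

For comparison, the estimates of~\cite{lasenby} for a toroid with waveguide radius $a$ give $\FF\sim(\omega a)^2$ as long as $\omega^2a^3\lesssim L$. They suggest that $\FF\sim(\omega L)^{2/3}$ is attainable.

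\section{Losses \& Backgrounds}

The results above concern ideal walls and large $N$. This section discusses a real cavity, and its estimates are not used in the proofs.

\subsection{Finite vanes}

Between two vanes, the in-plane signal field varies at least as fast as $\sin(N\phi/2)$, so the slots are cut off for $N\gtrsim2\xi_0$. Near their edges, the vanes resemble a stack of half-planes $X>0$, $Y=ks$, with spacing $s=2\pi\rho/N$. For small $s$, the scalar potential and the vector potential along the edges are both proportional to
\begin{equation}
{\rm Re}\,{\rm arccosh}\,e^{-\pi(X+iY)/s}.
\end{equation}
Far in front of the stack, this becomes $-\pi(X-\delta)/s$, with $\delta=s\ln2/\pi$. The stack thus acts as a solid wall recessed by $\delta$ (compare~\cite{carlson}), and lengthening the vanes by $\delta$ cancels the leading correction.

For the 60 litre, $n=2$ sphere, the vanes are $5$~cm deep. With $N=24$, their spacing is at most about a quarter-wavelength, and $\delta\lesssim1.1$~cm. We expect such a cavity to be close to the limiting $\FF$, but we have no error bound at this $N$. For vanes of thickness $d_1$ and depth $d_2$ with a tapered elliptical profile, a quasi-static estimate gives a fractional enhancement of the drive fields of order $d_1/d_2$.

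\subsection{Dissipation}

The drive currents on the two faces of a vane cancel, but both dissipate. Integrating equation~\ref{fields} over the faces, for uniform surface resistance $R_s$, multiplies the loss of the bare sphere by $1+\nu N$, where
\begin{equation}
\nu=\frac3{8\psi'(\xi_0)^2}\int_{\xi_1}^{\xi_0}d\xi
\left(\frac{\psi'^2}\xi+\frac{4\psi^2}{\xi^3}\right).
\end{equation}
A practical design should therefore use as few vanes as possible. For $n=2$, $\nu\simeq0.046$. With $R_s=5\,{\rm n\Omega}$ and $B_w=0.2$~T, the 60 litre sphere dissipates $31$~W without vanes and about $65$~W with 24 of them.

\subsection{Field emission and vibrations}

Unlike the walls of the cylinder in~\cite{lasenby}, the vanes see a large electric field. For $n=2$, equation~\ref{fields} gives a peak of $1.28B_w$, or $77$~MV/m at $0.2$~T. The ratio is below the $\simeq1.6$ of TESLA accelerating cavities~\cite{tesla}, but field emission and multipacting would need to be studied.

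A wall displacement $\delta x$ couples the modes through $\oint dA\,(B_0\cdot B_1-E_0\cdot E_1)\,\hat n\cdot\delta x$~\cite{lasenby}. The bracket is invariant under rotation by $2\pi/N$, and odd under reflection in a vane plane. Only displacements with the same symmetry contribute, such as all the vanes bending the same way. An axisymmetric squeeze of the outer wall therefore tunes the splitting without mixing the modes.

\section{Sensitivity comparisons}

\begin{table*}
\begin{tabular}{l|cccccc}
 & $V$ & $2L$ & $f$ & $C_{01}$ & $C_{01}U_0$ & $\FF$\\ \hline
Cylinder~\cite{lasenby} & 60 L & 0.62 m & 1.1 GHz & 0.19 & 132 J & 0.07\\
Vaned sphere, $n=2$ & 60 L & 0.49 m & 1.5 GHz & 0.78 & 730 J & 0.38\\ \hline
Cylinder~\cite{lasenby} & 920 L & 1.5 m & 0.44 GHz & 0.19 & 2 kJ & 0.07\\
Vaned sphere, $n=4$ & 920 L & 1.2 m & 1.1 GHz & 0.89 & 13 kJ & 0.44\\ \hline
Toroid (estimate)~\cite{lasenby} & $\sim2700$ L & 16 m & 2.8 GHz & $\sim1$ & $\sim210$ kJ & $\sim2.4$\\
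Vaned sphere, $n=6$ & 14100 L & 3.0 m & 0.65 GHz & 0.92 & 207 kJ & 0.46
\end{tabular}
\caption{Signal strengths at $B_w=0.2$~T. Here $2L$ is the diameter of the smallest enclosing ball. The entries for spheres are many-vane limits.}
\label{tab}
\end{table*}

Table~\ref{tab} compares vaned spheres with the cavities of~\cite{lasenby}. At equal volume and wall field, they give about six times the signal of the cylinders. According to~\cite{lasenby}, the corrugated cylinders of~\cite{berlin} perform similarly to the smooth ones. The normal-conducting prototype of~\cite{li} has $C_{01}\simeq0.8$, but its peak surface field is six times its volume RMS field (Table 2 of that paper), from which we infer $\FF\simeq0.01$.

With thermal noise and a quantum-limited amplifier, the scan rate is proportional to $(C_{01}U_0)^2Q_1/\omega_1^2$~\cite{lasenby}. At equal signal mode quality factor $Q_1$, the 60 litre sphere would scan about 16 times faster than the cylinder. We have not computed $Q_1$, which depends on the vane edges, so we do not attempt a cost comparison with~\cite{bfs}. If cooling is the constraint, the $N=24$ estimate still gives about twice the cylinder's signal at the same $27$~W.

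The toroid is not simple, and we do not exceed its estimated signal per unit of cavity volume. However, a sphere of 3~m diameter matches the total signal of that 16~m ring.

\section{Conclusions}

The wall-field bound of~\cite{lasenby} is sharp. In an ideal simple cavity, requiring a degenerate, well-overlapping signal mode costs nothing in the limit of large $\omega L$. Half of the optimum is already reached by the second dipole mode of a vaned sphere.

Two problems remain. A numerical study with finite, rounded vanes is needed to find $Q_1$ and the overlap at practical $N$. For unrestricted shapes, there is still a gap between the exponent $2/3$ suggested by the toroid and our upper bound of $8/7$.

\appendix

\section{Modes of a vaned cavity}
\label{apvanes}

Write $\Omega_N$ for the vaned cavity and $\|\cdot\|$ for the $L^2$ norm. The modes are eigenvectors of the self-adjoint operator $M(e,b)=(\nabla\times b,\nabla\times e)$, with $e\in H_0({\rm curl},\Omega_N)$ and $b\in H({\rm curl},\Omega_N)$. That is, the fields and their curls are square-integrable, $e$ has no tangential part on the conductors, and $b$ may jump across a vane.

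Call a field \emph{symmetric} if it is invariant under rotation by $2\pi/N$ and under reflection in the vane planes, with $b$ an axial vector. These operations commute with $M$. The drive is odd under reflection, so it is orthogonal to all symmetric modes. Restricting to symmetric fields gives a mixed boundary problem on a Lipschitz wedge, whose non-zero spectrum is discrete~\cite{bauer}.

\subsection{Existence}

In $\Omega_1$, set $(e,b)=(B_0,E_0)$. In each slot, set
\begin{equation}
e=0,\qquad b=\omega u\,\nabla(\tilde\phi\chi).
\end{equation}
Here $\tilde\phi$ is the angle from the slot's mid-plane, and $\chi=\max\{0,1-N\omega(r-r_1(\theta))\}$.

On $\partial\Omega_1$, the tangential part of $e$ is zero on both sides. That of $b$ is $\omega u\nabla\phi$ on both sides, since $\chi=1$ there. So $(e,b)$ is a symmetric field in the domain of $M$.

The residual $(M-\omega)(e,b)$ vanishes in $\Omega_1$. In the slots, it equals
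\begin{equation}
\left(\omega\nabla u\times\nabla(\tilde\phi\chi),\ -\omega^2u\nabla(\tilde\phi\chi)\right).
\end{equation}
Because $|\tilde\phi|\le\pi/N$, we have $|\nabla(\tilde\phi\chi)|\le1/\rho+\OO(1)$. Also $u=\OO(\rho^2)$ and $\nabla u=\OO(\rho)$. The residual is thus uniformly bounded, and its support has volume $\OO(1/N)$. By the spectral theorem, there is a symmetric mode with frequency $\omega+\OO(N^{-1/2})$.

\subsection{Convergence}

Take any sequence of symmetric modes with $N\to\infty$, $\|E\|=1$, and frequencies tending to $\omega_*>0$. We show that a subsequence converges in norm to an axisymmetric TM mode of $\Omega_1$, extended by zero. In particular, no energy stays trapped in the slots or at the edges.

Since $E$ has no tangential part on the vanes, it belongs to $H_0({\rm curl},\Omega_0)$. Decompose it in $\Omega_0$ as
\begin{equation}
E=T+\nabla\Phi,\qquad\nabla\cdot T=0,\qquad\Phi\in H^1_0(\Omega_0).
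\end{equation}
Both parts are symmetric. In a convex domain, a divergence-free field with no tangential boundary part obeys $\|\nabla T\|\le\|\nabla\times T\|$~\cite{amrouche}. So $T$ is bounded in $H^1$, and by Rellich's theorem we may assume that it converges in $L^2$.

Let $\bar T$ be the axisymmetric field that agrees with $T$ on the half-plane $\phi=0$. By reflection symmetry, it has no azimuthal component. Each cylindrical component obeys $|\partial_\phi T_i|\le\rho|\nabla T|+|T|$. Integrating from the nearest vane plane gives $\|T-\bar T\|=\OO(1/N)$, so $\bar T$ has the same limit as $T$.

Let $\gamma$ be the axisymmetric function on $S$ that equals $\Phi$ on the vanes. It vanishes on the outer wall. The boundary condition on the vanes says that
\begin{equation}
\nabla\gamma=-\bar T\quad\text{in }S .
\label{gamma}
\end{equation}
Hence $\gamma$ converges in $H^1(S)$. Applying a fixed bounded extension operator, we may regard $\gamma$ as convergent in $H^1_0(\Omega_0)$. Now write
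\begin{equation}
E=Z+\nabla\zeta,\qquad Z=T+\nabla\gamma,\qquad\zeta=\Phi-\gamma .
\end{equation}
The field $Z$ converges in norm to some $Z_*$, which vanishes in $S$ by equation~\ref{gamma}. The function $\zeta$ is bounded in $H^1$ and vanishes on every conductor. Integrating across the slots gives $\|\zeta\|_{L^2(S)}=\OO(1/N)$. Along a subsequence, it therefore has a weak limit $\zeta_*\in H^1_0(\Omega_1)$. So $E$ tends weakly to $E_*=Z_*+\nabla\zeta_*$, which vanishes in $S$.

Since $E$ is divergence-free in $\Omega_N$, it is orthogonal to both $\nabla\zeta$ and $\nabla\zeta_*$. Therefore
\begin{equation}
1=\int E\cdot Z\ \longrightarrow\ \int E_*\cdot Z_*=\|E_*\|^2,
\end{equation}
and the convergence holds in norm.

The limit lies in $H_0({\rm curl},\Omega_0)$ and vanishes in $S$, so it has no tangential part on $\partial\Omega_1$. It solves $\nabla\times\nabla\times E_*=\omega_*^2E_*$ in $\Omega_1$. It is axisymmetric and even under reflection, so it is a TM mode, as claimed.

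Now choose a small closed interval around $\omega$ that contains no other axisymmetric TM frequency of $\Omega_1$. For large $N$, it contains exactly one symmetric mode, since two orthonormal modes would have orthonormal limits, contradicting non-degeneracy. Up to normalisation, this mode tends to $B_0$ in $\Omega_1$ and to zero in $S$. This gives equation~\ref{overlap}.

\subsection{Tuning}

Deform the cavity by $x\mapsto x/(1+t\kappa(x))$, for $|t|\le t_0$ with $t_0$ small. Here $\kappa$ is smooth and axisymmetric, equal to 1 on $\Omega_1$ and to 0 near the outer wall. This changes only the vane depth. The drive is unaffected, and $\Omega_1$ is rescaled by $1/(1+t)$.

The arguments above apply along any sequence $t_N\to t$, using $u((1+t_N)x)$ in the trial field and carrying the extension operator along with the deformation. So for large $N$, the interval contains a single symmetric mode for every $t$, and its frequency $\omega_1(t)$ tends uniformly to $(1+t)\omega$.

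At fixed $N$, the deformation is equivalent to a continuous change of permittivity and permeability in a fixed domain, so $\omega_1(t)$ is continuous. By the intermediate value theorem, any given splitting of magnitude less than $t_0\omega$ is attained for large $N$. Zero splitting occurs at some $t_N\to0$, so the limits of $C_{01}$ and $B_w$ are unchanged.

\section{Near-optimal cavities}
\label{apopt}

Set $\omega=1$ and $w=\cos^2\theta$. Let $a_j=4^{-j}\binom{2j}j$ be the Taylor coefficients of $(1-w)^{-1/2}$. For fixed $K$ and $0\le\tau\le1$, define
\begin{equation}
p(w)=1+\tau\sum_{j=1}^Ka_jw^j,\qquad q=-\partial_w[(1-w)p].
\end{equation}
On $[0,1]$, we have $p\ge1$ and $(1-w)p^2\le1$, with equality at $w=0$. Since the $a_j$ decrease and $a_0-a_1=\frac12$, we also have $q\ge\frac12$.

With $\psi_l(r)=rj_l(r)$, the multipoles $\psi_l(r)\sin^2\theta\,P_l'(\cos\theta)$ solve equation~\ref{scalar}. For odd $l$, the $P_l'$ span the polynomials in $w$, and $\psi_l=\pm\cos r+\OO(1/r)$. A finite sum of them therefore gives an exact solution
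\begin{equation}
u=(1-w)W,\qquad W=p(w)\cos r+\OO(1/r).
\label{asym}
\end{equation}
The remainder is a combination of $\sin r$ and $\cos r$, with coefficients polynomial in $w$, $\tau$ and $1/r$. The estimate can thus be differentiated, and it extends to complex $\tau$ and $r$ near the real values. Below, $R_n=n\pi$ is large, and constants depend only on $K$.

\subsection{The two surfaces}

By the implicit function theorem, $W=0$ on a surface $r=R_n+\pi/2+\OO(1/R_n)$, whose angular derivatives are also $\OO(1/R_n)$. For large $n$, it bounds a smooth convex body, which we take as $\Omega_0$.

We seek $\partial\Omega_1$ in the form $r=R_n+y(w)$. Using $|\nabla w|^2=4w(1-w)/r^2$, the condition $\partial_nu=0$ becomes
\begin{equation}
\epsilon wy'=\Lambda(y,w)\equiv\frac{r^2}{R_n^2}\,\frac{W_r}{\partial_w[(1-w)W]},
\label{ode}
\end{equation}
with $\epsilon=4/R_n^2$. By equation~\ref{asym},
\begin{equation}
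\Lambda=(p/q)\tan y+\OO(1/R_n).
\end{equation}
Allow $\tau$ to lie in a thin complex neighbourhood of $[0,1]$, on which ${\rm Re}(p/q)\ge2c>0$. Choose $y(1)=\OO(1/R_n)$ so that $\Lambda(y(1),1)=0$, and integrate towards $w=0$. For small $|y|$,
\begin{equation}
\tfrac12\epsilon w\,\partial_w|y|^2\ge c|y|^2-c'|y|/R_n .
\end{equation}
So as $w$ decreases, $|y|$ shrinks whenever it exceeds $c'/(cR_n)$. The solution therefore exists on all of $(0,1]$, and is $\OO(1/R_n)$.

Differentiating equation~\ref{ode} gives
\begin{equation}
\epsilon wy''=(\Lambda_y-\epsilon)y'+\Lambda_w .
\end{equation}
Here $y'(1)=0$, ${\rm Re}\,\Lambda_y-\epsilon\ge c$, and $\Lambda_w=\OO(1/R_n)$. The same argument then gives $y'=\OO(1/R_n)$. Thus $y$ is Lipschitz on $[0,1]$, and for real $\tau$ it defines a suitable $\Omega_1$.

For each $w>0$, both $y$ and $y'$ are holomorphic in $\tau$, with bounds independent of $w$. By Cauchy's estimates, $y$ is holomorphic in $\tau$ in the Lipschitz norm.

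\subsection{Non-degeneracy}

At $\tau=0$, $\Omega_1$ is a ball of radius $\xi_1$, where $\psi_1'(\xi_1)=0$. We need $\psi_l'(\xi_1)\ne0$ for $l\ge2$, and adapt the classical transcendence argument for zeros of Bessel functions. Write $\psi_l'=s_l\sin\xi+c_l\cos\xi$, where $s_l$ and $c_l$ are polynomials in $1/\xi$ with rational coefficients. A positive zero of $\psi_1'$ obeys $\tan\xi=\xi/(1-\xi^2)$, so it is transcendental by Lindemann's theorem. It is also a zero of $\psi_l'$ exactly when
\begin{equation}
\xi s_l+(1-\xi^2)c_l=0 .
\end{equation}
If this held at a transcendental point, it would hold identically, and $\psi_l'$ would share every positive zero of $\psi_1'$. That contradicts
\begin{equation}
\psi_l'=\cos\left(\xi-\frac{l\pi}2+\frac{l(l+1)}{2\xi}\right)+\OO(\xi^{-2}).
\end{equation}
So the ball's mode is non-degenerate for every $n$.

To pass to other $\tau$, we use an analytic family of domains, as in~\cite{hillairet}. The axisymmetric TM modes $B=v\nabla\phi$ of $\Omega_1$ are the stationary points of
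\begin{equation}
\int_{\Omega_1}\frac{|\nabla v|^2}{\rho^2}\bigg/\int_{\Omega_1}\frac{v^2}{\rho^2}.
\end{equation}
Dividing $r$ by $R_n+y(w)$ puts both forms on a fixed ball. Their coefficients change by bounded factors that are holomorphic in $\tau$. By the Rellich--Kato theorem~\cite{kato}, the discrete eigenvalues of such a family can be labelled as analytic functions of $\tau\in[0,1]$.

By the min-max principle, only finitely many of these branches come near 1. Each either equals 1 identically, or does so at finitely many $\tau$. The result at $\tau=0$ allows only one branch of the first kind. Our mode is therefore non-degenerate for all but finitely many $\tau$.

\subsection{Signal strength}

From equation~\ref{drive},
\begin{align}
B_0^2&=\frac{(1-w)W_r^2}{r^2}+\frac{4w\,u_w^2}{r^4},\nonumber\\
E_0^2&=\frac{(1-w)W^2}{r^2}.
\end{align}
All the conductors lie in the closure of $S$, where $r=R_n+\OO(1)$. There, both expressions are at most $R_n^{-2}(1+\OO(1/R_n))$, and $B_0^2$ reaches this size on the equator of the outer wall. Hence
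\begin{equation}
VB_w^2=\frac{4\pi}3R_n+\OO(1).
\end{equation}
Integrating $E_0^2/2$ over $\Omega_0$ gives
\begin{equation}
U_0=\pi R_n\int_0^1d\mu\,(1-\mu^2)p(\mu^2)^2+\OO(\log R_n).
\end{equation}
The shell contributes only $\OO(1)$ to this, so the ratio in equation~\ref{overlap} is $1-\OO(1/R_n)$. Choosing first $n$ large, then a non-exceptional $\tau$ close to 1, and finally $N$ large, gives equation~\ref{fk}.

\section{Wall fields in general cavities}
\label{apgen}

Let $(E,B)$ solve equation~\ref{maxwell} in an open set of volume $V$ inside $|x|\le L$. Write $A^2=E^2+B^2$, so that $U_0=\frac14\int A^2$. We assume only that $\limsup A\le A_w$ at the boundary, with $A_w>0$. Define $h=(A/A_w)^{1/2}$.

\subsection{A differential inequality}

We adapt the Stein--Weiss inequality for harmonic gradients~\cite{stein}. Let $\Sigma_E$ and $\Sigma_B$ be the symmetric parts of $\nabla E$ and $\nabla B$. They are traceless, and we write $\Sigma^2={\rm tr}(\Sigma_E^2+\Sigma_B^2)$. By equation~\ref{maxwell},
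\begin{equation}
E\times(\nabla\times E)+B\times(\nabla\times B)=0 .
\label{cancel}
\end{equation}
The antisymmetric parts therefore cancel in $\nabla A^2$, leaving $A\nabla A=\Sigma_EE+\Sigma_BB$. For a traceless symmetric $3\times3$ matrix, the largest squared eigenvalue is at most $2/3$ of the sum of the squared eigenvalues. So $|\nabla A|^2\le\frac23\Sigma^2$.

Each Cartesian component solves the Helmholtz equation, and $|\nabla E|^2+|\nabla B|^2=\Sigma^2+\frac12\omega^2A^2$. Hence
\begin{equation}
A\nabla^2A+|\nabla A|^2=\Sigma^2-\tfrac12\omega^2A^2 .
\end{equation}
Combining these gives $A\nabla^2A-\frac12|\nabla A|^2\ge-\frac12\omega^2A^2$. Wherever $h>0$, this is equivalent to
\begin{equation}
\nabla^2h\ge-\tfrac14\omega^2h .
\label{sub}
\end{equation}

\subsection{A truncated virial identity}

Let $\chi(h)=\max\{0,1-h^{-7}\}$. This cutoff vanishes at the walls, so integration by parts produces no boundary terms. (To make its support compact, increase $A_w$ slightly and take the limit at the end.) Multiplying equation~\ref{sub} by $\chi$ and integrating gives
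\begin{equation}
\int\chi'|\nabla h|^2\le\frac{\omega^2}4\int h .
\label{cacc}
\end{equation}

The tensor $\sigma_{ij}=A^2\delta_{ij}-2E_iE_j-2B_iB_j$ is divergence-free by equation~\ref{cancel}. It has trace $A^2$, and its eigenvalues lie in $[-A^2,A^2]$. So $\int\partial_j(\chi x_i\sigma_{ij})=0$ implies
\begin{align}
\int\chi h^4&\le L\int\chi'h^4|\nabla h|\nonumber\\
&\le L\left(\int\chi'h^8\right)^{1/2}\left(\int\chi'|\nabla h|^2\right)^{1/2}.
\end{align}
Our choice of cutoff has $\chi'h^8\le7$ and $\chi h^4\ge h^4-1$. Define $\bar h$ by $\int h^4=V\bar h^4$, so that $\int h\le V\bar h$ by H\"older's inequality. Using equation~\ref{cacc},
\begin{equation}
\bar h^4-1\le\frac{\sqrt7}2\,\omega L\,\bar h^{1/2}.
\end{equation}
If $\bar h\ge1$, dividing by $\bar h^{1/2}$ gives $\bar h^{7/2}\le1+\frac{\sqrt7}2\omega L$. This also holds trivially if $\bar h<1$. Since $U_0=\frac14VA_w^2\bar h^4$, equation~\ref{general} follows.

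\begin{thebibliography}{99}
\bibitem{sikivie} P.~Sikivie, arXiv:1009.0762.
\bibitem{lasenby} R.~Lasenby, \emph{Microwave cavity searches for low-frequency axion dark matter}, arXiv:1912.11056.
\bibitem{param} R.~Lasenby, arXiv:1912.11467.
\bibitem{berlin} A.~Berlin et al., JHEP {\bf 07}, 088 (2020), arXiv:1912.11048.
\bibitem{giaccone} B.~Giaccone et al., arXiv:2207.11346.
\bibitem{bourhill} J.~F.~Bourhill, E.~C.~I.~Paterson, M.~Goryachev and M.~E.~Tobar, arXiv:2208.01640.
\bibitem{li} Z.~Li et al., Nucl.\ Instrum.\ Meth.\ A {\bf 1088}, 171474 (2026), arXiv:2507.07173.
\bibitem{bfs} J.~N.~Benabou, J.~W.~Foster and B.~R.~Safdi, arXiv:2611.23374.
\bibitem{mcdonald} R.~B.~McDonald and S.~A.~Fulling, Phil.\ Trans.\ R.\ Soc.\ A {\bf 372}, 20120505 (2014).
\bibitem{carlson} J.~F.~Carlson and A.~E.~Heins, Quart.\ Appl.\ Math.\ {\bf 4}, 313 (1947).
\bibitem{schweizer} B.~Schweizer and M.~Urban, arXiv:1703.05518.
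\bibitem{tesla} B.~Aune et al., Phys.\ Rev.\ ST Accel.\ Beams {\bf 3}, 092001 (2000).
\bibitem{bauer} S.~Bauer, D.~Pauly and M.~Schomburg, arXiv:1511.06697.
\bibitem{amrouche} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault, Math.\ Meth.\ Appl.\ Sci.\ {\bf 21}, 823 (1998).
\bibitem{hillairet} L.~Hillairet and C.~Judge, Proc.\ Amer.\ Math.\ Soc.\ {\bf 137}, 2139 (2009).
\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Ch.~VII.
\bibitem{stein} E.~M.~Stein and G.~Weiss, Acta Math.\ {\bf 103}, 25 (1960).
\end{thebibliography}

\end{document}
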